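\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EP}{Erd\H os-P\'osa}

\title{Long $A$-cycles have the edge-Erd\H os-P\'osa property,\\ and few other $A$-cycles do}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that long $A$-cycles have the edge-\EP\ property. We determine all constraints given by a finite abelian group, and all eventually periodic length constraints, under which $A$-cycles keep the property. We also show that it does not imply the ordinary \EP\ property.
\end{abstract}

\section{Introduction}

The edge version of the \EP\ property is more fragile than the vertex version. This is well illustrated by \emph{$A$-cycles}, the cycles that meet a given vertex set~$A$. In the vertex version, the duality between packing and covering found by Erd\H os and P\'osa~\cite{EP} holds for $A$-cycles~\cite{KKM,PW}. It survives if we ask the cycles to be long~\cite{BJS} or to have length divisible by~$m$~\cite{KK}. In the edge version it holds for $A$-cycles~\cite{PW} and, by a theorem of Bruhn~\cite{Bru}, for even $A$-cycles. Bruhn also showed that it fails for long even $A$-cycles and for $A$-cycles of length divisible by $m>2$. This article is about where the border runs.

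A family of subgraphs, the \emph{targets}, has the \emph{edge-\EP\ property}, or \emph{edge-property}, if there is a function $f$ such that every graph contains either $k$ edge-disjoint targets or a set of at most $f(k)$ edges that meets all targets. The \emph{ordinary} property is defined in the same way with vertices. Given $\ell\geq 3$, a cycle is \emph{long} if its length is at least~$\ell$.

\begin{theorem}[Bruhn, Joos and Schaudt~\cite{BJS}]\label{bjs}
Every graph contains $k$ disjoint long $A$-cycles or a set of $O(\ell k\log k)$ vertices that meets all long $A$-cycles.
\end{theorem}

The same article points out that the reduction of Pontecorvi and Wollan from edges to vertices breaks down for long $A$-cycles, and the edge version is listed as open by Bruhn, Heinlein and Joos~\cite{Frames}. We prove it.

\begin{theorem}\label{longthm}
For all $k\geq 2$ and $\ell\geq 3$, every graph with a vertex set $A$ contains $k$ edge-disjoint long $A$-cycles or a set of $O(\ell^{13}k^6\log k)$ edges that meets all long $A$-cycles.
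\end{theorem}

Next we turn to modularity constraints. Let the edges of a graph be labelled with elements of a finite abelian group $\Gamma$, and let the \emph{weight} of a path or cycle be the sum of its labels. Write $2\Gamma=\{2x:x\in\Gamma\}$, and $\langle\delta\rangle$ for the subgroup generated by $\delta$.

\begin{theorem}\label{groupthm}
Let $\Gamma$ be a finite abelian group, let $S\subseteq\Gamma$ be non-empty, and put $T=\Gamma\setminus S$. The $A$-cycles with weight in $S$ have the edge-property if and only if
\begin{enumerate}[\rm (i)]
\item $2\Gamma\subseteq S$; and
\item for every $\delta\in T+2\Gamma$, every coset of $\langle\delta\rangle$ meets $S$.
\end{enumerate}
\end{theorem}

Bruhn's theorem is the case $\Gamma=\mathbb Z_2$, $S=\{0\}$. For $\Gamma=\mathbb Z_2^2$ and $S=\{0\}$ condition (ii) fails, so two parity constraints are already too many. On the other hand, the property holds for $\Gamma=\mathbb Z_4^2$ and $T=\{(1,0),(0,1),(1,1)\}$, although $S$ contains no subgroup of index~$2$. Theorems~\ref{longthm} and~\ref{groupthm} cannot be combined: if $\ell\geq5$ and $S\neq\Gamma$, then long $A$-cycles with weight in $S$ never have the edge-property (Proposition~\ref{groupneg}).

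For constraints on the length, we need one more notion. A \emph{Hilbert cube} of dimension $d$ is a set $\{x_0+\sum_{i\in I}x_i: I\subseteq\{1,\ldots,d\}\}$, where $x_0,\ldots,x_d$ are positive integers that need not be distinct.

\begin{theorem}\label{lengththm}
Let $L\subseteq\{3,4,\ldots\}$, and assume that $\mathbb N\setminus L$ is finite or contains Hilbert cubes of every dimension. The $A$-cycles with length in $L$ have the edge-property if and only if $L$ is finite, $L$ is cofinite, or $L$ contains every even integer greater than~$2$.
\end{theorem}

Arithmetic progressions are Hilbert cubes. The assumption therefore holds for every eventually periodic $L$ and, by Szemer\'edi's theorem, whenever $\mathbb N\setminus L$ has positive upper density. Among these constraints, ``long'' and ``even'' are thus essentially the only non-trivial ones with the edge-property. We do not settle the remaining sets, whose complement is infinite but contains no large Hilbert cube. We conjecture that all of them have the edge-property.

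Bruhn~\cite{Bru} notes that he knows of no class with the edge-property that lacks the ordinary property. We give one in Section~\ref{secexample}.

\begin{theorem}\label{examplethm}
There is a class of graphs that has the edge-\EP\ property but not the ordinary \EP\ property.
\end{theorem}

The closest earlier results to Theorem~\ref{longthm} are its special cases $\ell=3$~\cite{PW} and $A=V(G)$~\cite{BHJ,CJU}, where better bounds are known, and the edge-property of long $A$--$B$-paths~\cite{HU}. The vertex counterpart of Theorem~\ref{groupthm} is contained in the work of Gollin, Hendrey, Kwon, Oum and Yoo~\cite{GHKOY}. Our proofs use the reduction to a single vertex of Bruhn and Heinlein~\cite{BH} and Bruhn's idea of grouping blocks into strings~\cite{Bru}. The main new steps are Lemmas~\ref{hooklem} and~\ref{manylem}.

\section{Most constraints break the edge-property}\label{secneg}

Graphs are finite and simple, and the notation is that of Diestel~\cite{Die}. The counterexamples refine the walls with a modified top row from~\cite{Frames,Bru}. Subset sums that avoid a set of lengths were used for the vertex version in~\cite{GHH}.

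Fix $n$. Take vertices $(i,j)$ in rows $0\leq i\leq n$ and columns $0\leq j\leq 4n^2+1$, with row $0$ on top, and all horizontal edges $(i,j)(i,j+1)$. For $i=1,\ldots,n$, let $P_i$ be the path that runs through row $i$ from the first to the last column, except for the following detour, which starts in column $4n(i-1)+1$. Always moving to the right, it climbs to row $0$, taking diagonal edges $(h,j)(h-1,j+1)$ and horizontal edges in turn. It takes one horizontal edge $s_i$ in row $0$, and descends to row $i$ in the same way. The detour ends in column $4ni$ at the latest.

Let $W$ consist of the horizontal edges and the paths $P_i$. It is a plane graph of maximum degree at most~$3$, and every edge lies on at most two of the $P_i$. Call $s_1,\ldots,s_n$ \emph{special}. A \emph{crossing} is a path in $W$ from the first vertex of some $P_i$ to the last vertex of some $P_j$. Edge-disjoint crossings are disjoint, and of two disjoint crossings only the upper one can reach row~$0$. Hence
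\begin{equation}\label{cross}
\text{\em no two edge-disjoint crossings both contain a special edge.}
\end{equation}

Let $H$ be a graph with vertices $u,v$, a set $A\subseteq V(H)\setminus\{u,v\}$, and edge-disjoint $u$--$v$~paths $M_1,\ldots,M_n$ that each meet $A$. Form $G$ from the disjoint union of $H$ and $W$ by joining $u$ to the first and $v$ to the last vertex of each $P_i$. An $A$-cycle of $G$ either lies in $H$, or consists of a $u$--$v$~path in $H$, two joining edges and a crossing. Let $D_i$ be the cycle formed with $M_i$ and $P_i$. Its only special edge is $s_i$.

Suppose that we label or subdivide $G$ so that every target contains a special edge and each $D_i$ is a target. Then there are no two edge-disjoint targets, by~\eqref{cross}, while at least $n/2$ edges are needed to meet all targets. If this is possible for all large $n$, the edge-property fails.

\begin{proposition}\label{groupneg}
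Let $\Gamma,S,T$ be as in Theorem~\ref{groupthm}. If {\rm (i)} or {\rm (ii)} fails, then the $A$-cycles with weight in $S$ do not have the edge-property. If $T\neq\emptyset$ and $\ell\geq 5$, then neither do the long $A$-cycles with weight in $S$.
\end{proposition}
\begin{proof}
Give the joining edges at $u$ a common label $y$, and give the other non-special edges outside $H$ the label $0$. It suffices to choose $H$ and $y$ so that every target needs a special edge, since we can then label $s_i$ so that $D_i$ has weight in $S$.

Suppose that $2x\in T$. Let $H$ consist of $n$ paths of length~$2$ and weight $x$ from $u$ to $v$, with their middle vertices in $A$, and put $y=x$. Every $A$-cycle without special edges has weight $2x$. For the statement on long cycles take the same $H$ with $x=0$, and choose $y\in T$. The cycles in $H$ are then not long, and all other $A$-cycles without special edges have weight $y$.

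Suppose finally that $\gamma+\langle\delta\rangle\subseteq T$, where $\delta=t+2x$ with $t\in T$. Take vertices $u=u_0,u_1,\ldots,u_n=v$. Join $u_{j-1}$ to $u_j$ by $n+1$ paths of length~$2$: $n$ plain paths of weight $-x$, and one path of weight $t+x$ whose middle vertex is in $A$. Let $M_i$ use the path through $A$ in the $i$th step and the $i$th plain path in all other steps. The $A$-cycles in $H$ have weight $t$. With $y=\gamma+nx$, all other $A$-cycles without special edges have their weight in $\gamma+\langle\delta\rangle$.
\end{proof}

\begin{proposition}\label{lengthneg}
Let $L$ be infinite, let $2a\notin L$ for some integer $a\geq 2$, and let $\mathbb N\setminus L$ contain Hilbert cubes of every dimension. Then the $A$-cycles with length in $L$ do not have the edge-property.
\end{proposition}
\begin{proof}
Let $H$ consist of $n$ internally disjoint $u$--$v$~paths of length $a$, each with an inner vertex in $A$. Its cycles have length $2a$. Choose a Hilbert cube in $\mathbb N\setminus L$ with base $x_0\geq a+2$ and with one generator $x_e$ for each edge $e$ of $W$. Such a base can be obtained by adding some generators of a larger cube to its base.

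Subdivide each non-special edge $e$ of $W$ into a path of length $x_e$, and each joining edge at $u$ into a path of length $x_0-a-1$. Every $A$-cycle that contains a crossing but no special edge now has its length in the cube. As $L$ is infinite, we can subdivide $s_i$ so that $D_i$ has its length in $L$.
\end{proof}

\section{Definitions and lemmas}\label{secbasic}

The first lemma reduces both positive results to cycles through one vertex.

\begin{lemma}[Bruhn and Heinlein~\cite{BH}]\label{singlelem}
Let the targets have the ordinary property with function $g$. Suppose that they have the edge-property with function $h$ in all graphs in which a single vertex meets all targets. Then they have the edge-property with function $gh$.
\end{lemma}
\begin{proof}
Assume that $G$ has no $k$ edge-disjoint targets, and let $z_1,\ldots,z_t$ with $t\leq g(k)$ meet all targets. For $i=1,\ldots,t$ in turn, choose a set $X_i$ of at most $h(k)$ edges that meets all targets in $G-\{z_{i+1},\ldots,z_t\}-(X_1\cup\dots\cup X_{i-1})$. This is possible because $z_i$ meets all targets in that graph. Then $\bigcup_iX_i$ meets all targets in $G$.
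\end{proof}

\begin{lemma}\label{thinlem}
Let $n\geq(2b+1)k$. Let $E_1,\ldots,E_n$ be pairwise disjoint sets, and let $F_1,\ldots,F_n$ be pairwise disjoint sets of size at most $b$. Then $k$ of the sets $E_i\cup F_i$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Join $i$ to $j\neq i$ if $F_i$ meets $E_j$. Each $i$ gives rise to at most $b$ edges, so every subgraph of this graph has a vertex of degree at most $2b$. The graph is therefore $(2b+1)$-colourable, and we take a largest colour class.
\end{proof}

Vertices $x_1,\ldots,x_r$, not necessarily distinct, are \emph{linked to $z$} in a graph if there are edge-disjoint paths from $x_1,\ldots,x_r$ to $z$. The next lemma says that the means for linking one more vertex can be reserved before that vertex is known.

\begin{lemma}\label{auglem}
Let $x_1,\ldots,x_r$ be linked to $z$ in $H$. There are a set $Y$ of at most $r$ edges and a union $U\subseteq H$ of at most $r(r+2)$ paths such that, for every vertex $x$ and every $x$--$z$~path $R$ in $H-Y$, the vertices $x_1,\ldots,x_r,x$ are linked to $z$ in $U\cup R$.
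\end{lemma}
\begin{proof}
Fix edge-disjoint $x_i$--$z$~paths $L_i$. Call a walk \emph{augmenting} if it uses edges of the $L_i$ only in the direction away from $z$. By the usual augmenting path argument for flows, $x_1,\ldots,x_r,y$ are linked to $z$ in a subgraph that contains all $L_i$ if and only if this subgraph contains an augmenting walk from $y$ to $z$.

Let $Z$ be the set of vertices with an augmenting walk to $z$ in $H$. Let $y_i$ be the first vertex of $L_i$ in $Z$. All later vertices of $L_i$ lie in $Z$ too. Let $Y$ consist of the edges that precede the $y_i$ on their paths $L_i$, where these exist. An edge from a vertex outside $Z$ to a vertex in $Z$ must be used in this direction by some $L_i$, and so lies in $Y$. Let $U$ be the union of the $L_i$ and, for each $i$, of $r+1$ paths that link $x_1,\ldots,x_r,y_i$ to $z$. Then $U$ contains an augmenting walk from each $y_i$ to $z$.

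A path $R$ as in the statement lies in $Z$. If $r=0$, there is nothing to prove. Otherwise follow $R$ until it first meets some $L_i$, go back along $L_i$ to $y_i$, and continue to $z$ by an augmenting walk in $U$. This is an augmenting walk from $x$ to $z$ in $U\cup R$.
\end{proof}

For the rest of this section, let $G$ be $2$-connected and let $z\notin A$ be a vertex. The assumption $z\notin A$ is harmless when we study cycles through $z$ without regard to their length. Indeed, if $z\in A$, we subdivide all edges at $z$ and replace $z$ in $A$ by the new vertices. In a labelled graph, one half of each subdivided edge keeps the label and the other gets~$0$. The only new blocks of $G-z$ are single edges.

An \emph{$A$-edge} is an edge of $G-z$ with an end in $A$. A cycle through $z$ is an $A$-cycle if and only if it contains an $A$-edge.

A \emph{port} of a block $B$ of $G-z$ is a vertex of $B$ that is a cutvertex of $G-z$ or a neighbour of $z$. The \emph{branch} of $B$ at a port $p$ consists of the component of $G-z-E(B)$ that contains $p$, together with $z$ and the edges from this component to $z$. As $G$ is $2$-connected, every block has at least two ports, and the branch at $p$ contains a $p$--$z$~path. A cycle through $z$ with an edge in $B$ consists of a path in $B$ between two ports and of paths from these ports to $z$ in their branches.

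A \emph{string} is a maximal sequence $b_0B_1b_1\ldots B_tb_t$ in which each $B_i$ is a block of $G-z$ whose only ports are $b_{i-1}$ and $b_i$, and in which none of $b_1,\ldots,b_{t-1}$ lies in a third block or is adjacent to $z$. A \emph{unit} is a string or a block with at least three ports. Every block belongs to exactly one unit. An \emph{$A$-block} or \emph{$A$-unit} is one that contains an $A$-edge.

The \emph{parts} of a string are its blocks, the branch of $B_1$ at $b_0$ and the branch of $B_t$ at $b_t$. The parts of a block with at least three ports are its branches. Each part has two \emph{terminals}: the two ports for a block, and the port and $z$ for a branch. A \emph{traversal} of a part is a path in it between the terminals.

A cycle through $z$ with an edge in a string traverses every part of that string. Moreover, if a cycle through $z$ has an edge in a unit, then we may replace its traversal of a part of that unit by any other traversal and again obtain a cycle through $z$.

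\begin{lemma}\label{unitlem}
Let $r\geq2$. If there are at least $12rk$ $A$-units, then $G-z$ contains $k$ edge-disjoint trees with pairwise disjoint sets of $r$ neighbours of $z$, one set in each tree, such that the path in a tree between any two vertices of its set contains an $A$-edge.
\end{lemma}
\begin{proof}
Mark one $A$-edge in each $A$-unit. In the block of each marked edge, choose a path through that edge between two ports. These paths lie in distinct blocks, so they extend to a spanning tree $F$ of $G-z$. Note that $F$ induces a spanning tree in every block. Let $F'$ arise from $F$ by contracting all unmarked edges. Call a node of $F'$ \emph{live} if it contains a neighbour of $z$.

For a marked edge $e$, each component of $F-e$ contains a port of the block of $e$ together with its branch (without $z$), and hence a neighbour of $z$. So all leaves of $F'$ are live.

Next, suppose that $e_1,e_2,e_3,e_4$ form a path in $F'$ whose three inner nodes have degree~$2$ and are not live. Then the component of $F-e_1-e_4$ that contains $e_2$ and $e_3$ has no neighbour of $z$. The blocks of the four edges are distinct and lie in this order on a path of the block-tree. Consider the part of this path from the block of $e_2$ to the block of $e_3$. None of its blocks has a third port, and none of the cutvertices between them lies in a third block or is adjacent to $z$, since each of these would give a neighbour of $z$ in the component. Thus $e_2$ and $e_3$ lie in the same string, a contradiction.

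Let $\nu$ be the number of live nodes. Suppressing all other nodes of degree~$2$ leaves a tree with fewer than $2\nu$ edges, each of which stands for at most three marked edges. Hence $\nu\geq 2rk$. Let $Z$ consist of one neighbour of $z$ from each live node. Every path in $F$ between two vertices of $Z$ contains a marked edge.

Root $F$, and take a lowest vertex $v$ whose subtree contains at least $r$ vertices of $Z$. Together with some of the subtrees of its children, $v$ forms a tree with at least $r$ and fewer than $2r$ vertices of $Z$. Remove these subtrees from $F$ and these vertices from $Z$. We can do this $k$ times.
\end{proof}

\section{Proof of Theorem~\ref{longthm}}

Throughout this section, put
\[
\lambda=4\ell^2,\qquad m=(4\ell+1)k,\qquad c=2(\lambda+1)(8\ell+1)k.
\]
We often use that a $2$-connected graph stays $2$-connected if we add a path whose two distinct ends lie in the graph.

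\begin{lemma}\label{pathlem}
A $2$-connected graph that contains a vertex of $A$ and a path of length $\lambda$ contains a long $A$-cycle.
\end{lemma}
\begin{proof}
Let $C$ be a cycle through the ends of the path. If $C$ has fewer than $2\ell$ vertices, then they cut the path into fewer than $2\ell$ pieces. One piece then has length greater than $2\ell$, and forms a cycle with an arc of $C$. So there is a cycle $D$ of length at least $2\ell$. If $D$ misses $A$, take a $D$-path through a vertex of $A$ and add the longer arc of $D$ between its ends.
\end{proof}

By Theorem~\ref{bjs} and Lemma~\ref{singlelem}, it suffices to find $O(\ell^{12}k^5)$ edges that meet all long $A$-cycles in a graph $G$ with the following two properties.
\begin{gather}
\text{\em A vertex $z$ meets every long $A$-cycle.}\label{az}\\
\text{\em There are no $k$ edge-disjoint long $A$-cycles.}\label{ak}
\end{gather}
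Delete the edges of a maximal set of edge-disjoint long $A$-cycles of length at most $\lambda+4\ell$. At the cost of fewer than $k(\lambda+4\ell)$ edges, we may thus assume:
\begin{equation}\label{agap}
\text{\em Every long $A$-cycle has length greater than $\lambda+4\ell$.}
\end{equation}
All three assumptions are preserved when we delete edges.

The difficulty lies in the short $A$-cycles near $z$. Our plan is to separate them from the long ones in at most $\lambda$ rounds.

An \emph{anchor} is a $2$-connected subgraph with at most $2\ell$ edges that contains $z$ and a vertex of $A$. A vertex or edge is \emph{anchored} if it lies in an anchor. An edge that is not anchored is \emph{loose}. A \emph{hook at} a vertex $p\neq z$ is a pair $(Q,R)$, where $Q$ is an anchor that contains $p$ and $R$ is a $p$--$z$~path whose first edge is loose. An edge set \emph{meets} the hook if it contains an edge of $Q\cup R$.

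\begin{lemma}\label{anchorlem}
\begin{enumerate}[\rm (a)]
\item If $(Q,R)$ is a hook, then $Q\cup R$ contains a long $A$-cycle.
\item Let $Q,Q'$ be anchors, and let $P\subseteq G-z$ be a path of length at least $\lambda$ with one end in $Q$ and the other in $Q'$. Then $Q\cup P\cup Q'$ contains a long $A$-cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $e$ be an edge of $Q$ with an end in $A$. The graph $Q\cup R$ is $2$-connected. So it contains a cycle through $e$ and $z$, and a cycle through $e$ and the first edge of $R$. Both are $A$-cycles. If neither is long, then their union is an anchor that contains a loose edge, which is impossible.

(b) The union stays connected if we delete $z$, because $P$ joins $Q-z$ to $Q'-z$. If we delete any other vertex, then what remains of $Q\cup Q'$ is connected through $z$, and every remaining vertex of $P$ reaches an end of $P$. So the union is $2$-connected, and Lemma~\ref{pathlem} applies.
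\end{proof}

Part (a), Lemma~\ref{thinlem} and~\eqref{ak} give:
\begin{equation}\label{fewhooks}
\begin{minipage}[c]{0.82\textwidth}\em
There are no $m$ hooks whose anchors are pairwise edge-disjoint and whose paths are pairwise edge-disjoint.
\end{minipage}
\end{equation}

Consider pairs $(Q,p)$ of an anchor $Q$ and a vertex $p\in V(Q-z)$. A family of such pairs is \emph{scattered} if the anchors are pairwise edge-disjoint and the vertices are distinct.

\begin{lemma}\label{scatterlem}
For every scattered family, every path in $G$ contains the vertex $p$ of fewer than $c$ of its pairs $(Q,p)$.
\end{lemma}
\begin{proof}
Otherwise some path in $G-z$ contains $c/2$ of these vertices. It has $(8\ell+1)k$ disjoint subpaths that each contain $\lambda+1$ of them, and that begin and end in one. By Lemma~\ref{anchorlem}\,(b), each subpath together with the anchors of its two ends contains a long $A$-cycle. Now Lemma~\ref{thinlem} with $b=4\ell$ contradicts~\eqref{ak}.
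\end{proof}

\begin{lemma}\label{locallem}
\begin{enumerate}[\rm (a)]
\item For every vertex $p\neq z$ there is a set $X_p$ of at most $2\ell m$ edges that meets every hook at $p$.
\item For every path $P$ there is a set $X_P$ of at most $4\ell mc$ edges that meets every hook at a vertex of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a maximal set of edge-disjoint anchors that contain $p$. If it has fewer than $m$ members, let $X_p$ consist of their edges. Otherwise delete the anchored edges at $p$. By~\eqref{fewhooks}, the remaining graph has no $m$ edge-disjoint $p$--$z$~paths, and Menger's theorem gives $X_p$.

(b) Take a maximal scattered family of pairs $(Q,p)$ with $p\in V(P)$. Let $X_P$ be the union of the sets $E(Q)\cup X_p$ over these pairs, of which there are fewer than $c$. A hook at a vertex of $P$ that avoids $X_P$ would extend the family.
\end{proof}

We would like to collect hooks one at a time by augmentation. However, the path of a new hook may run through the vertices at which earlier hooks sit, and rerouting may then send a path back through its own first vertex. We avoid this by keeping $c$ collections at the same time.

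\begin{lemma}\label{hooklem}
There is a set of at most $9\ell c^2m^3$ edges that meets every hook.
\end{lemma}
\begin{proof}
A \emph{team} is a set $I=\{(Q_i,p_i,x_i):1\leq i\leq r\}$, possibly empty, such that
\begin{itemize}
\item the pairs $(Q_i,p_i)$ form a scattered family;
\item each $p_ix_i$ is a loose edge; and
\item $x_1,\ldots,x_r$ are linked to $z$ in $G-V_I$, where $V_I=\{p_1,\ldots,p_r\}$.
\end{itemize}
Prefixing the edges $p_ix_i$ to the linking paths gives $r$ hooks with edge-disjoint paths. So $r<m$, by~\eqref{fewhooks}.

Choose teams $I_1,\ldots,I_c$ such that the pairs of all teams together form a scattered family, and subject to this such that $\sum_j|I_j|$ is maximal. Apply Lemma~\ref{auglem} to the vertices $x_i$ of $I_j$ in $G-V_{I_j}$. We obtain a set $Y_j$ and a union $U_j$ of fewer than $m^2$ paths. Let $X$ be the union of
\begin{itemize}
\item the sets $E(Q)\cup X_p$ for all triples $(Q,p,x)$ in the teams;
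\item the sets $Y_1,\ldots,Y_c$; and
\item the sets $X_P$ for all paths $P$ that make up $U_1,\ldots,U_c$.
\end{itemize}
Then $|X|\leq 4\ell cm^2+cm+4\ell c^2m^3\leq 9\ell c^2m^3$.

Suppose that a hook $(Q,R)$ at $p$ avoids $X$, and let $px$ be the first edge of $R$. By the first item, we may add $(Q,p)$ to the scattered family. By the third, $p$ lies in no $U_j$. By Lemma~\ref{scatterlem}, there is a $j$ such that $R$ misses $V_{I_j}$. Thus $R-p$ is an $x$--$z$~path in $G-V_{I_j}-Y_j$. By Lemma~\ref{auglem}, the vertices $x_i$ of $I_j$ together with $x$ are linked to $z$ in $U_j\cup(R-p)$. This graph avoids both $V_{I_j}$ and $p$. Hence $I_j\cup\{(Q,p,x)\}$ is a team, contrary to maximality.
\end{proof}

Consider all paths $P\subseteq C-z$, where $C$ is a long $A$-cycle, such that all vertices and edges of $P$ are anchored. Let $d(G)$ be the largest number of vertices of such a path, with $d(G)=0$ if there is none. By Lemma~\ref{anchorlem}\,(b) and~\eqref{agap}, no path of length $\lambda$ in $G-z$ has two anchored ends. Therefore $d(G)\leq\lambda$.

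\begin{lemma}\label{roundlem}
If $d(G)\geq1$ and $X$ meets every hook of $G$, then $d(G-X)<d(G)$.
\end{lemma}
\begin{proof}
Otherwise $G-X$ contains a long $A$-cycle $C$ and a path $P\subseteq C-z$ with $d(G)$ vertices whose vertices and edges lie in anchors of $G-X$. These are also anchors of $G$. By~\eqref{agap}, the path $C-z$ is longer than $P$. So it contains an edge $px$ where $p$ is an end of $P$ and $x\notin V(P)$. By the definition of $d(G)$, this edge is loose in $G$. An anchor of $G-X$ through $p$ and the $p$--$z$~path in $C$ that starts with $px$ form a hook of $G$ that avoids $X$, a contradiction.
\end{proof}

It remains to deal with graphs in which the length no longer plays a role.

\begin{lemma}\label{lastlem}
Let $H$ be a $2$-connected graph with a vertex $z\notin A$. Suppose that $H$ has no $k$ edge-disjoint $A$-cycles through $z$, and that no $A$-block of $H-z$ contains a path of length $\lambda$. Then $O(\lambda k^3)$ edges meet all $A$-cycles through $z$.
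\end{lemma}
\begin{proof}
By Lemma~\ref{unitlem} with $r=2$, there are fewer than $24k$ $A$-units. Fix one, and consider the cycles through $z$ that contain one of its $A$-edges. It suffices to meet these with $O(\lambda k^2)$ edges.

For each such cycle, fix a block of the unit in which it has an $A$-edge. Call the subpath of the cycle in this block its \emph{core}. The core has fewer than $\lambda$ edges, and the rest of the cycle consists of traversals of parts. Call a part \emph{thin} if its terminals can be separated within the part by fewer than $k(\lambda+1)$ edges, and fix such a cut in every thin part.

If the unit is a string with a thin part, then the cut of this part meets all our cycles. Otherwise every cycle traverses at most two thin parts, and no core lies in a thin part. Choose cycles $C_1,C_2,\ldots$ in turn, so that each avoids the edges of the earlier cores and the cuts of all thin parts traversed by earlier cycles. If this stops before we have $k$ cycles, then these cores and cuts form the desired set.

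Suppose that we reach $C_k$. The cores are edge-disjoint, and each thin part is traversed by at most one $C_i$. By Menger's theorem, every other part has $k$ edge-disjoint traversals that avoid the edges of all $k$ cores. Keep the cores and the traversals of thin parts, and replace the remaining traversals of the $C_i$ by these. This gives $k$ edge-disjoint $A$-cycles through $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{longthm}]
Apply Lemmas~\ref{hooklem} and~\ref{roundlem} at most $\lambda$ times. After deleting at most $9\lambda\ell c^2m^3=O(\ell^{12}k^5)$ edges, we have $d(G)=0$. Now no long $A$-cycle contains an anchored vertex other than $z$, so we may discard these vertices. In the remaining graph every $A$-cycle through $z$ is long, since a short one would be an anchor. By~\eqref{az}, the long $A$-cycles are therefore exactly the $A$-cycles through $z$.

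By~\eqref{ak}, fewer than $k$ blocks contain such a cycle. Let $H$ be one of them. As in Section~\ref{secbasic}, we may assume that $z\notin A$. By~\eqref{az} and Lemma~\ref{pathlem}, no $A$-block of $H-z$ contains a path of length $\lambda$. So Lemma~\ref{lastlem} applies to each $H$, and a further $O(\ell^2k^4)$ edges meet all long $A$-cycles.
\end{proof}

\section{Proofs of Theorems~\ref{groupthm} and~\ref{lengththm}}

By Proposition~\ref{groupneg}, conditions (i) and (ii) of Theorem~\ref{groupthm} are necessary. Assume now that they hold. Call an $A$-cycle \emph{allowed} if its weight lies in $S$, and put
\[
r=|\Gamma|+1,\qquad s=|\Gamma|^2+1.
\]
We need the ordinary property, which follows from the next result, stated here for two factors.

\begin{theorem}[Gollin, Hendrey, Kwon, Oum and Yoo~\cite{GHKOY}]\label{ghkoy}
Let $\Omega_1,\Omega_2$ be finite subsets of abelian groups $\Gamma_1,\Gamma_2$, and let $\Lambda=(\Gamma_1\setminus\Omega_1)\times(\Gamma_2\setminus\Omega_2)$. Suppose that $\langle 2\alpha\rangle$ meets $\Lambda$ for every $\alpha\in\Lambda$. Suppose also that, whenever $\langle\alpha,\beta,\gamma\rangle$ meets $\Lambda$, so does one of $\langle\alpha,\beta\rangle$, $\langle\beta,\gamma\rangle$ and $\langle\alpha,\gamma\rangle$. Then the cycles with weight in $\Lambda$ have the ordinary \EP\ property.
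\end{theorem}

Give each edge a second label in $\mathbb Z$, namely $1$ if it has an end in $A$ and $0$ otherwise. The allowed $A$-cycles are then the cycles with weight in $\Lambda=S\times(\mathbb Z\setminus\{0\})$. Since $0\in S$, we have $2|\Gamma|\alpha\in\Lambda$ for every $\alpha$ with non-zero second coordinate. This gives both hypotheses of Theorem~\ref{ghkoy}, so allowed $A$-cycles have the ordinary property.

Each of the two conditions provides one way to find an allowed $A$-cycle.

\begin{lemma}\label{fanlem}
Given two disjoint trees and $r$ edges between them, some two of these edges form, with the trees, a cycle whose weight lies in $2\Gamma\subseteq S$.
\end{lemma}
\begin{proof}
Root both trees. Each of the $r$ edges determines a path between the roots, and two of these paths have the same weight. The cycle through the two corresponding edges has twice this weight, minus twice the weight of the edges common to both paths.
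\end{proof}

\begin{lemma}\label{beadlem}
Let $C$ be a cycle with $s$ edge-disjoint subpaths $J_1,\ldots,J_s$, each containing an edge with an end in $A$. Let $R_1,\ldots,R_s$ be internally disjoint $C$-paths such that $R_i$ joins the ends of $J_i$. Then $C\cup R_1\cup\dots\cup R_s$ contains an allowed $A$-cycle.
\end{lemma}
\begin{proof}
We may assume that each $A$-cycle $J_i\cup R_i$ has its weight in $T$. Replacing $J_i$ by $R_i$ then changes the weight of $C$ by some $\delta_i\in T+2\Gamma$. Among $\delta_1,\ldots,\delta_{s-1}$, some value $\delta$ occurs $|\Gamma|$ times. By making some of these replacements, we obtain every weight in a coset of $\langle\delta\rangle$. All these cycles contain $J_s$, and by (ii) one of them is allowed.
\end{proof}

The following lemma takes the place of the theta graphs in Bruhn's proof.

\begin{lemma}\label{manylem}
There is an integer $N=N(\Gamma)$ such that every $2$-connected labelled graph $H$ with $N$ edge-disjoint $A$-cycles contains an allowed $A$-cycle.
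\end{lemma}
\begin{proof}
In each of the $N$ cycles, mark an edge with an end in $A$. By a theorem of Tutte~\cite[Theorem~4.3.1]{Oxl}, every element of a connected matroid can be deleted or contracted so that the matroid stays connected. Hence $H$ has a minor, possibly with parallel edges, that is a single block and whose edges are exactly the marked edges.

If $N$ is large, this minor has a vertex of large degree or a long path. In the first case it has a large bond. In the second it has a long cycle, as in the proof of Lemma~\ref{pathlem}. Bonds and cycles of a minor extend to bonds and cycles of $H$. So for large $N$, some bond of $H$ contains $r$ marked edges, or some cycle $C$ contains at least $r^2s$ marked edges. Both sides of a bond are connected, so in the first case Lemma~\ref{fanlem} gives an allowed $A$-cycle.

In the second case, the marked edges cut $C$ into \emph{segments}. Let $\sigma$ be a segment, and let $e$ be a marked edge of $C$ incident with it. The cycle in which we marked $e$ contains no other marked edge. Without $e$, it is a path from $\sigma$ to another segment, and so it contains a $C$-path $R_\sigma$ from $\sigma$ to another segment. Choose $rs$ disjoint subpaths of $C$, the \emph{intervals}, each spanning $r$ consecutive segments.

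Suppose that for some interval $I$ all paths $R_\sigma$ with $\sigma\subseteq I$ end outside $I$. Without their first vertices, these paths form a connected graph with $C-V(I)$. Apply Lemma~\ref{fanlem} to a spanning tree of this graph, to $I$, and to the first edges of the $r$ paths $R_\sigma$. The resulting cycle runs in $I$ from one segment to another. It therefore contains a marked edge and is allowed. So we may assume that each interval $I$ has a $C$-path $R_I$ that joins two of its segments.

Suppose that some $R_I$ meets $r$ of the others. Then the interiors of all these paths form a connected graph disjoint from $C$. Apply Lemma~\ref{fanlem} to a spanning tree of this graph, to $C$ minus a marked edge, and to the first edges of $r$ of the paths. As before, the resulting cycle is allowed.

Thus each $R_I$ meets fewer than $r$ others, and we can choose $s$ of them that are pairwise disjoint. The subpath of $I$ between the ends of $R_I$ contains a marked edge, so Lemma~\ref{beadlem} finishes the proof.
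\end{proof}

\begin{lemma}\label{stringlem}
Let $G$ be a $2$-connected labelled graph with a vertex $z\notin A$. Suppose that some string has at least $ks$ $A$-blocks, and that each of its parts has $k+2$ edge-disjoint traversals. Then $G$ contains $k$ edge-disjoint allowed $A$-cycles.
\end{lemma}
\begin{proof}
Let $B$ be an $A$-block of the string, with an $A$-edge $e$ and edge-disjoint traversals $L_1,\ldots,L_{k+2}$. Note that $B$ is $2$-connected. If $e$ lies on some $L_i$, put $P=L_i$. Otherwise $e$ lies on a $\bigcup_iL_i$-path $R$ in $B$, with ends on $L_i$ and $L_j$, say. The graph $L_i\cup L_j\cup R$ becomes $2$-connected if we add an edge between the terminals, so it contains a traversal $P$ through $e$.

In either case, $P$ uses edges of at most two of the given traversals. A third one avoids $e$, and hence contains a $P$-path between the two components of $P-e$. Another $k-1$ of the given traversals remain untouched.

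Assign $s$ $A$-blocks of the string to each of $1,\ldots,k$. Build a cycle $C_i$ by taking the traversal $P$ in the blocks assigned to $i$, and a private, untouched traversal in all other parts. Together with its $s$ additional paths, $C_i$ satisfies the assumptions of Lemma~\ref{beadlem}. The $k$ subgraphs obtained in this way are edge-disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groupthm}]
Let $G$ have no $k$ edge-disjoint allowed $A$-cycles. By Lemma~\ref{singlelem}, we may assume that a vertex $z$ meets all allowed $A$-cycles. Fewer than $k$ blocks of $G$ contain such a cycle, so we may also assume that $G$ is $2$-connected, and then that $z\notin A$.

There are fewer than $12rk$ $A$-units. Otherwise Lemma~\ref{unitlem} gives $k$ edge-disjoint trees, and Lemma~\ref{fanlem}, applied to each of them and the trivial tree $z$, gives $k$ edge-disjoint allowed $A$-cycles.

For each string with at least $ks$ $A$-blocks, Lemma~\ref{stringlem} and Menger's theorem give at most $k+1$ edges that separate the terminals of some part. Delete them. Afterwards, no cycle through $z$ has an edge in this string.

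Fewer than $12rk\cdot ks$ other $A$-blocks exist. None of them contains an allowed $A$-cycle, and so, by Lemma~\ref{manylem}, none contains $N$ edge-disjoint $A$-cycles. By Theorem~\ref{longthm} with $\ell=3$, in each of them a number of edges bounded in terms of $\Gamma$ meets all its $A$-cycles. Delete these edges as well, and call the resulting graph $G'$. In $G'$, an $A$-edge that lies on a cycle through $z$ lies on no cycle of $G'-z$.

Let $H$ be one of the fewer than $k$ blocks of $G'$ that contain an allowed $A$-cycle. Every edge of $H$ lies on a cycle through $z$, so every $A$-block of $H-z$ is a single edge. Each $A$-unit of $H$ is therefore a string. Any one of its $A$-edges lies on all cycles through $z$ that have an edge in the string. As above, $H$ has fewer than $12rk$ $A$-units. Deleting one $A$-edge from each destroys all allowed $A$-cycles in $H$. In total, the number of deleted edges is bounded in terms of $k$ and $\Gamma$.
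\end{proof}

\begin{proof}[Proof of Theorem~\ref{lengththm}]
Necessity is Proposition~\ref{lengthneg}. If $L$ is finite, then the edges of a maximal set of edge-disjoint targets meet all targets. If $L$ is cofinite, we treat the finitely many short lengths in this way and apply Theorem~\ref{longthm} to the rest.

Finally, let $L$ contain all even integers greater than~$2$, and let $G$ have no $k$ edge-disjoint targets. By Bruhn's theorem, we can delete a bounded number of edges so that no even $A$-cycle remains. Among the three cycles of a theta graph, one is even. So no theta graph remains in which all three cycles meet $A$.

Consider a $2$-connected block $B$ and a vertex $a\in A\cap V(B)$. Then $a$ has degree~$2$ in $B$, as otherwise $a$ is a branch vertex of a theta graph. Moreover, every $A$-cycle $C$ in $B$ contains $a$, as otherwise $C$ and a $C$-path through $a$ form a theta graph of the excluded kind. Thus one edge at $a$ meets all $A$-cycles in $B$. Since fewer than $k$ blocks contain a target, we are done.
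\end{proof}

\section{The edge-property without the ordinary property}\label{secexample}

For a graph $G$, let $G^\triangle$ be the graph whose vertices are the triangles of $G$, two being adjacent if they share an edge. If $H\subseteq G$, then $H^\triangle$ is an induced subgraph of $G^\triangle$. Let $\mathcal F$ be the class of graphs $H$ such that $H^\triangle$ contains a cycle or a vertex of degree at least~$3$.

\begin{proof}[Proof of Theorem~\ref{examplethm}]
Let $G$ have no $k$ edge-disjoint subgraphs from $\mathcal F$. Delete the edges of a maximal set of edge-disjoint members of $\mathcal F$ with at most nine edges each. A triangle and three of its neighbours have at most nine edges in total. So in the remaining graph $G_1$, all components of $G_1^\triangle$ are paths or cycles. Triangles in different components share no edge, so fewer than $k$ components are cycles. For each of these, delete an edge of one of its triangles. No member of $\mathcal F$ remains, and we have deleted fewer than $10k$ edges. Thus $\mathcal F$ has the edge-property.

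Now take $n\geq3$ disjoint copies of the square of a cycle of length $3n$. In each copy choose $n-1$ pairwise non-adjacent vertices. For every two copies, identify a chosen vertex of one with a chosen vertex of the other, using each chosen vertex once. Call the result $G$.

A triangle with edges from different copies would contain two chosen vertices that are adjacent in some copy. So no new triangles arise, and $G^\triangle$ consists of $n$ disjoint cycles, one for each copy. Every subgraph of $G$ from $\mathcal F$ therefore contains a whole copy, and no two such subgraphs are disjoint. Each copy belongs to $\mathcal F$, and each vertex lies in at most two copies. Hence at least $n/2$ vertices are needed to meet all subgraphs from $\mathcal F$.
\end{proof}

\end{document}
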